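\documentclass{amsart}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{amssymb,mathrsfs,tikz-cd}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Setup}[theorem]{Setup}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\an}{\mathrm{an}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\T}{\mathbb T}
\newcommand{\D}{\mathbb D}
\newcommand{\FF}{\mathbf F}
\newcommand{\A}{\mathcal A}
\newcommand{\m}{\mathfrak m}
\renewcommand{\O}{\mathcal O}
\newcommand{\Bun}{\mathrm v\mathscr B\mathit{un}}
\newcommand{\Higgs}{\mathscr H\mathit{iggs}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Tr}{Tr}
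\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\LS}{LS}

\begin{document}

\title{Subspaces of the moduli space of v-vector bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a smooth projective $p$-adic variety, we show that a family of v-vector bundles which is proper and surjective over an algebraic subvariety $B$ of the Hitchin base has dimension at least $2\dim B$. For a curve, over the locus of smooth spectral curves, we determine the abelian scheme that stabilises all closed analytic subspaces of the moduli space lying over $B$. It follows that every meromorphic function on this moduli space comes from the Hitchin base. For any smooth proper rigid space, we also prove a Schwarz lemma for the Hitchin morphism. As a consequence, the moduli stacks of v-vector bundles and of Higgs bundles on a projective variety are not isomorphic as soon as there is one non-nilpotent Higgs field.
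\end{abstract}

\maketitle

\section{Introduction}

\subsection{Moduli spaces in $p$-adic non-abelian Hodge theory}
Fix an algebraically closed non-archimedean field $C$ over $\Q_p$ and a connected smooth proper rigid space $X$ over $C$. The $p$-adic Simpson correspondence of Faltings \cite{Fal} and Heuer \cite{HeuProper} is an equivalence, depending on choices, between Higgs bundles and v-vector bundles on $X$. In each rank $n$, both sides have a moduli v-stack, and both stacks map to the Hitchin base \cite{HeuModuli}:
\[
\Higgs_n\xrightarrow{\ \mathcal H\ }\A_n^{\an}\xleftarrow{\ \widetilde{\mathcal H}\ }\Bun_n,
\qquad \A_n=\textstyle\bigoplus_{k=1}^nH^0(X,\mathrm{Sym}^k\Omega^1_X).
\]
Ansch\"utz--Heuer--Le Bras \cite{AHLB} proved that for $X$ of good reduction, the two stacks are isomorphic over a neighbourhood of the origin of $\A_n^\an$. Heuer--Xu \cite{HX} proved that for a curve, $\Bun_n$ is a twisted form of $\Higgs_n$ over the whole base.

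These results describe $\Bun_n$ locally over the Hitchin base. They leave open what kind of space it is globally. For projective $X$, the Higgs moduli stack has an algebraic model, a scaling action, and plenty of subvarieties and line bundles. Is $\Bun_n$ algebraic as well? What are its subspaces and its meromorphic functions? These are the questions treated in this article.

\subsection{Subspaces of the moduli space for curves}
Let first $X$ be a curve of genus at least $2$. Let $\A^\circ\subseteq\A_n$ be the open set where the spectral curve $\Sigma_b$ is smooth, and let $J\to\A^\circ$ be the relative Jacobian. By \cite{HX}, the coarse moduli space of v-vector bundles over $\A^\circ$ is a smooth rigid space. Each of its connected components $M$ is a torsor under $J^\an$.

Let $B\subseteq \A^\circ$ be a smooth connected locally closed algebraic subvariety. A tangent vector of $B$ at $b$ defines a $1$-form on $\Sigma_b$, hence on the Albanese variety $J_b^\vee$. Let $P\subseteq J_B$ be the smallest abelian subscheme such that all these forms vanish on $(J_B/P)^\vee\subseteq J_B^\vee$. Its relative dimension is at least $\dim B$.

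\begin{theorem}[Theorem \ref{t:curves}]\label{t:intro-curves}
\begin{enumerate}
\item Every irreducible closed analytic subspace $Z\subseteq M_B$ that surjects onto $B^\an$ is stable under $P$. In particular, $\dim Z\geq 2\dim B$.
\item The group $P$ is optimal. After a dominant \'etale base change of $B$, there are a surjection of abelian schemes $J_B\to J''$ whose kernel has identity component $P$, and an equivariant morphism $M_B\to J''^{\an}$.
\end{enumerate}
\end{theorem}

Thus $M_B$ is algebraic modulo $P$, up to isogeny and base change, and no subspace dominating $B$ can separate the points of an orbit of $P$. For $B=\A^\circ$ we have $P=J$, which gives:

\begin{corollary}[Corollary \ref{c:simple}]\label{c:intro-simple}
No closed analytic subspace of $M$ other than $M$ surjects onto $\A^{\circ,\an}$. Every meromorphic function on $M$ is pulled back from $\A^{\circ,\an}$. Every line bundle on $M$ is algebraically trivial on the Hitchin fibres.
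\end{corollary}

So the Hitchin section, the theta divisor and the determinant line bundle have no counterpart for v-vector bundles, and neither does any multiple of them.

\subsection{The case of arbitrary dimension}
The dimension inequality needs no assumption on the dimension of $X$, its reduction, the Chern classes, or the singularities of the spectral varieties. By a \emph{family} over a smooth rigid space $S$ we mean a v-vector bundle $V$ on $X\times S$, that is, a morphism $S\to\Bun_n$. We write $h_V\colon S\to\A_n^\an$ for its composition with $\widetilde{\mathcal H}$.

\begin{theorem}[Theorem \ref{t:general}]\label{t:intro-general}
Let $X$ be projective and let $B\subseteq\A_n$ be an irreducible locally closed algebraic subvariety. Let $V$ be a family over a connected smooth rigid space $S$ such that $h_V$ is a proper surjection onto $B^\an$. Then
\[\dim S\geq 2\dim B.\]
\end{theorem}

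More precisely, each component of a general fibre of $h_V$ maps to the Picard variety of the resolved spectral variety, and its image is stable under an abelian subvariety of dimension at least $\dim B$. The algebraicity of $B$ is necessary (Remark \ref{r:example}).

\subsection{A Schwarz lemma for the Hitchin morphism}
Our last result holds for every connected smooth proper rigid space $X$. Choose an open subspace of $X$ isomorphic to an affinoid torus. It defines a norm on symmetric differentials (\S\ref{s:disc}). For $a=(a_k)\in\A_n(C)$ we put $\rho(a)=\max_k\|a_k\|^{1/k}$. This is the spectral radius of a Higgs field with Hitchin invariant $a$.

\begin{theorem}[Theorem \ref{t:schwarz}]\label{t:intro-schwarz}
Let $V$ be a family of rank $n$ over $S$.
\begin{enumerate}
\item If $S$ is the open unit disc, then for all $0\neq s\in S(C)$,
\[\rho(h_V(s))\leq\max\Big\{\rho(h_V(0)),\ \frac{n}{\ln(1/|s|)}\Big\}.\]
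\item If $S$ is the punctured disc, then $h_V$ extends over the puncture.
\item If $S$ is the analytification of a connected variety, then $h_V$ is constant.
\end{enumerate}
\end{theorem}

The constant in (1) does not depend on $X$ or $p$, and the order of growth is attained. Part (3) shows that the family of Higgs bundles $(E,t\theta)$, $t\in\mathbb A^1$, corresponds to no family of v-vector bundles unless $\theta$ is nilpotent. This settles when the isomorphism of \cite{AHLB} has a global counterpart.

\begin{corollary}[Corollary \ref{c:noniso}]\label{c:intro-noniso}
Let $X$ be projective. If $\Bun_n$ and $\Higgs_n$ are isomorphic as v-stacks over $C$, then every Higgs bundle of rank $n$ on $X$ is nilpotent. The converse holds if $X$ has good reduction.
\end{corollary}

All of these results come from one local estimate (Proposition \ref{p:key}): the canonical Higgs field of a v-line bundle can be arbitrarily large, but its exterior derivative is integral. Applied to the eigenvalues of a family, this is a differential inequality for $h_V$, from which Theorem \ref{t:intro-schwarz} follows. For Theorems \ref{t:intro-curves} and \ref{t:intro-general}, we use the Gauss map of the fibres to descend a fixed power of a v-line bundle to the spectral family. The estimate then shows that a certain exact algebraic $2$-form has logarithmic poles, and Hodge theory forces it to vanish.

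\subsection{Relation to other works}
\begin{enumerate}[label=\arabic*.]
\item It is shown in \cite{AHLB} that the full moduli stacks are isomorphic when $X$ has a liftable smooth model and $\A_n=0$. The converse direction of Corollary \ref{c:intro-noniso} is an immediate consequence of their main theorem. The other direction is new.
\item The closest earlier results are those of Heuer in rank one \cite{HeuRankOne} and of Heuer--Xu for curves \cite[Theorem 1.1.3]{HX}, who show that the moduli space of v-bundles is in general a non-split torsor over the Hitchin base. Theorem \ref{t:intro-curves} implies that $M$ has infinite order over every algebraic curve in $\A^\circ$, and it determines which quotients of the torsor have finite order.
\item Proposition \ref{p:key} goes back to Heuer's theorem that v-line bundles on affine space correspond to closed $1$-forms \cite{HeuLine}; see \cite{EGN} for Stein spaces. The idea that a connecting map for $B_{\mathrm{dR}}^+$ is the exterior derivative underlies the computations of Colmez--Nizio\l\ \cite{CN} and Le Bras \cite{LB}. We add a quantitative version that is stable under traces, which is what makes it usable in higher rank.
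\item Theorem \ref{t:intro-curves} has two complex models. Simpson showed that subvarieties of the moduli space of rank one local systems which are algebraic for two of its structures are linear \cite{Sim}. Verbitsky showed that the subvarieties of a compact hyperk\"ahler manifold with a generic complex structure are hyperk\"ahler \cite{Ver}. We use neither of their methods.
\item Bhatt--Zhang describe v-vector bundles as twisted sheaves on the cotangent bundle; see \cite{Bha}. From that viewpoint our estimate resembles Bitoun's theorem that $p$-supports of holonomic $\mathcal D$-modules are Lagrangian \cite{Bit}, whose proof also combines a Brauer obstruction with a bound on poles.
\item We do not address Faltings' question of which v-vector bundles come from representations of the fundamental group.
\end{enumerate}

\subsection*{Notations}
\begin{enumerate}
\item We normalise $|p|=1/p$. We write $\ln$ for the real logarithm and $\log$ for the $p$-adic one.
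\item We fix a generator $\varepsilon$ of $\Z_p(1)$ and use it to trivialise all Tate twists.
\item Varieties and rigid spaces are over $C$. Rigid spaces are regarded as adic spaces, and $H(y)$ is the completed residue field at a point $y$. A Zariski-open subset of a rigid space is the complement of a closed analytic subset.
\item $\T^m=\Spa C\langle T_1^{\pm1},\dots,T_m^{\pm1}\rangle$ is the affinoid torus, $\eta$ is its Gauss point, and $\partial_i=T_i\,\partial/\partial T_i$. The open unit disc is $\D$.
\end{enumerate}

\section{Recollections on v-vector bundles and their moduli}

\subsection{The canonical Higgs field}\label{s:canonical}
Let $Y$ be a smooth rigid space. We use the following three facts.

\begin{enumerate}[label=(V\arabic*)]
\item\label{V1} \emph{The local correspondence} \cite[Lemma 6.4, Theorem 6.5]{HeuModuli}. Let $Y$ be affinoid with a toric chart $Y\to\T^m$. Adjoining $p$-power roots of the $T_i$ gives a tower $Y_\infty\to\dots\to Y_k\to\dots\to Y$ with group $\Gamma=\Z_p^m$. Let $c_i\colon\Gamma\to\Z_p$ be the Kummer characters. If $(E,\sum\theta_i\dlog T_i)$ is a small Higgs bundle, then letting $\gamma\in\Gamma$ act on $E\otimes\O(Y_\infty)$ by $\exp(\sum c_i(\gamma)\theta_i)\otimes\gamma$ defines a v-vector bundle $\LS(E,\theta)$. The functor $\LS$ is an $\O$-linear equivalence from small Higgs bundles to small v-vector bundles. It is compatible with tensor constructions and \'etale localisation. Any finite set of Higgs bundles and v-vector bundles becomes small locally on $Y_k$ for $k\gg0$.

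\item\label{V2} \emph{The canonical Higgs field} \cite{RC}, \cite[Theorem 4.8]{HeuProper}, \cite[Theorem 3.2.1]{HX}. Every v-vector bundle $V$ on $Y$ has a Higgs field $\theta_V\colon V\to V\otimes\Omega^1_Y$. It is natural in $V$, compatible with pullbacks and tensor constructions, and equal to $\theta\otimes1$ on $\LS(E,\theta)$.

\item\label{V3} \emph{Line bundles} \cite[Theorem 1.3]{HeuLine}. For a v-line bundle $L$, the field $\theta_L$ is a $1$-form. It vanishes if and only if $L$ comes from an analytic line bundle, which is then unique. If $Y$ is proper, every global $1$-form occurs as some $\theta_L$.
\end{enumerate}

\subsection{The moduli stacks}\label{s:moduli}
Let $V$ be a family of rank $n$ over $S$. Write $\theta_V=\theta_{V,X}+\theta_{V,S}$ according to the decomposition $\Omega^1_{X\times S}=\Omega^1_X\oplus\Omega^1_S$. We stress that $\theta_{V,S}$ need not vanish. The map $h_V=(a_1,\dots,a_n)$ is given by the characteristic polynomial
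\[\chi_V(\Lambda)=\det(\Lambda-\theta_{V,X})=\Lambda^n+a_1\Lambda^{n-1}+\dots+a_n,\qquad a_k\in H^0(X,\mathrm{Sym}^k\Omega^1_X)\otimes\O(S).\]
The following global results are needed only for Corollary \ref{c:noniso} and \S\S\ref{s:curves}--\ref{s:appl}.

\begin{enumerate}[label=(M\arabic*)]
\item\label{M1} There is an equivalence between Higgs bundles and v-vector bundles on $X$ \cite[Theorem 1.1]{HeuProper}. By construction it preserves characteristic polynomials.
\item\label{M2} If $X$ has a smooth proper formal model, then $\Higgs_n$ and $\Bun_n$ are isomorphic over an open neighbourhood of $0\in\A_n^\an$ \cite[Theorem 1.1 and the comment after it]{AHLB}.
\item\label{M3} Let $X$ be a curve of genus at least $2$ and let $\Sigma\to\A^\circ$ be the family of smooth spectral curves. Line bundles on $\Sigma_b$ act by twisting on the v-vector bundles with Hitchin invariant $b$. Over $\A^\circ$, the stack $\Bun_n$ is a $\mathbb G_m$-gerbe over a smooth rigid space. This space is a torsor under $\Pic^\an_{\Sigma/\A^\circ}$, induced from an \'etale torsor under $J[p^\infty]$ \cite[\S\S1.1--1.3]{HX}. So its connected components are $J^\an$-torsors, smooth and proper over $\A^{\circ,\an}$.
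\end{enumerate}

\subsection{Rigid geometry}\label{s:rigid}
We freely use Kiehl's proper mapping theorem, Stein factorisation, GAGA over an affinoid base \cite{Con}, resolution of singularities \cite{Tem}, and generic smoothness for proper morphisms of smooth rigid spaces in characteristic $0$ \cite{BH}. We also use that a smooth surjection has sections \'etale locally. Near a given point of rank one, the \'etale cover can be taken to be a finite Galois cover of an affinoid neighbourhood.

Call a rank one point $y$ of a smooth rigid space $Y$ \emph{generic} if $\O_{Y,y}$ is a field. Equivalently, $y$ lies on no nowhere dense closed analytic subset of any neighbourhood. If $Y\to\T^m$ is \'etale, then every point above $\eta$ is generic, because the reduction of its residue field has transcendence degree $m$ over that of $C$. The image of a generic point under a smooth morphism is generic.

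\section{The derivative of the canonical Higgs field}

\subsection{The estimate for line bundles}

\begin{proposition}\label{p:key}
Let $Y\to\T^m$ be \'etale, let $y\in Y$ lie above $\eta$, and put $F=H(y)$ and $F_0=H(\eta)$. Let $L$ be a v-line bundle on $Y$ and write $d\theta_L=\sum_{i<j}w_{ij}\dlog T_i\wedge\dlog T_j$. Then
\[\big|\Tr_{F/F_0}\big(g\cdot w_{ij}(y)\big)\big|\leq|g|\qquad\text{for all }g\in F.\]
\end{proposition}

\begin{proof}
Write $\theta_L=\sum b_i\dlog T_i$, so that $w_{ij}=\partial_ib_j-\partial_jb_i$. Let $\FF$ be the completion of an algebraic closure $\overline F$, and let $\m\subseteq\O_\FF$ be the maximal ideal. Let $G\subseteq G_0$ be the absolute Galois groups of $F$ and $F_0$. Choose systems $T_i^\flat\in\FF^\flat$ of $p$-power roots of the $T_i$. Then $\sigma(T_i^\flat)=\varepsilon^{c_i(\sigma)}T_i^\flat$ for $\sigma\in G_0$. All cohomology below is continuous.

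\emph{Step 1: reduction to principal units.} The fibre of $L$ at $y$ is a class $\ell\in H^1(G,\FF^\times)$. The group $Q=\FF^\times/(1+\m)$ is discrete and uniquely $p$-divisible. So every element of $H^1(G,Q)$ has finite order prime to $p$. Replacing $L$ by a power prime to $p$ does not affect the assertion. We may therefore assume that $\ell$ comes from some $u\in H^1(G,1+\m)$. We claim that
\begin{equation}\label{eq:logu}
\log u=\textstyle\sum_i b_i(y)\,c_i\quad\text{in }H^1(G,\FF).
\end{equation}
By \ref{V1} and \ref{V2}, the restriction of $\ell$ to some open subgroup $G'=\Gal(\overline F/F')$ is represented by the cocycle $\exp(\sum b_i(y)c_i)$. The kernel of $H^1(G',1+\m)\to H^1(G',\FF^\times)$ is the cokernel of $F'^\times\to Q^{G'}$. This cokernel is torsion: an invariant class is represented by some $x\in\overline F^\times$, and the norm of $x$ to $F'$ represents a positive power of the class. Hence \eqref{eq:logu} holds on $G'$. It holds on $G$ because restriction to $G'$ is injective on $H^1(-,\FF)$.

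\emph{Step 2: a connecting map.} Let $B_2=B_{\mathrm{dR}}^+(\FF)/\mathrm{Fil}^2$ and $t=\log[\varepsilon]$. There is a commutative diagram of $G$-modules with exact rows
\[
\begin{tikzcd}
0\arrow[r]&\Z_p\arrow[r,"x\mapsto\varepsilon^x"]\arrow[d]&1+\m^\flat\arrow[r,"\sharp"]\arrow[d,"{\log[-]}"]&1+\m\arrow[r]\arrow[d,"\log"]&0\\
0\arrow[r]&\FF\arrow[r,"\cdot t"]&B_2\arrow[r]&\FF\arrow[r]&0.
\end{tikzcd}
\]
Continuous cochains lift in both rows, since $\sharp$ is an inverse limit of finite coverings and the lower row consists of $\Q_p$-Banach spaces. Let $\delta$ be the connecting map of the lower row. The diagram shows that $\delta(\log u)$ lies in the image of $H^2(G,\Z_p)\to H^2(G,\FF)$.

\emph{Step 3: computation of $\delta$.} Shrink $Y$ to an affinoid. The algebra $\O(Y)$ lifts uniquely to an \'etale algebra $\widetilde R$ over $(B_{\mathrm{dR}}^+(C)/\mathrm{Fil}^2)\langle T_1^{\pm1},\dots,T_m^{\pm1}\rangle$. Evaluation at $y$ lifts uniquely to a homomorphism $\varphi\colon\widetilde R\to B_2$ with $\varphi(T_j)=[T_j^\flat]$. For $\sigma\in G$, the difference $\sigma\varphi-\varphi$ is a continuous $C$-linear derivation $\O(Y)\to\FF t$. It sends $T_j$ to $c_j(\sigma)T_j(y)t$. Therefore $\delta(b(y))=\sum_j(\partial_jb)(y)\,c_j$ for every $b\in\O(Y)$. The map $\delta$ is compatible with cup products with $H^1(G,\Z_p)$, so \eqref{eq:logu} gives
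\[\delta(\log u)=\textstyle\sum_{i<j}w_{ij}(y)\,c_i\cup c_j.\]

\emph{Step 4: corestriction.} Since $|F^\times|=|C^\times|$, we may assume $|g|=1$. By Steps 2 and 3, the class $\sum g\,w_{ij}(y)\,c_i\cup c_j$ comes from $H^2(G,\O_\FF)$. By the projection formula its corestriction is
\[z=\textstyle\sum_{i<j}\Tr_{F/F_0}(g\,w_{ij}(y))\,c_i\cup c_j,\]
so $z$ comes from $H^2(G_0,\O_\FF)$. Let $F_\infty$ be the perfectoid field obtained by completing $F_0(T_1^{1/p^\infty},\dots,T_m^{1/p^\infty})$. By almost purity, inflation $H^2(\Gamma,\O_{F_\infty})\to H^2(G_0,\O_\FF)$ is an almost isomorphism. So for every $\varpi\in C$ with $|\varpi|<1$, the class $\varpi z\in H^2(\Gamma,F_\infty)$ comes from $H^2(\Gamma,\O_{F_\infty})$.

The monomials $T^q$ with $q\in(\Z[1/p]\cap[0,1))^m$ form an orthonormal basis of $F_\infty$ over $F_0$. Taking the coefficient of $T^0$ is a $\Gamma$-equivariant retraction $\O_{F_\infty}\to\O_{F_0}$. Hence $\varpi z\in H^2(\Gamma,F_0)$ lies in $H^2(\Gamma,\O_{F_0})$, which is the free $\O_{F_0}$-module on the $c_i\cup c_j$. Letting $|\varpi|\to1$ gives the assertion.
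\end{proof}

\subsection{Eigenline bundles}
To apply Proposition \ref{p:key} in higher rank, we take determinants of generalised eigenspaces. Some care is needed because kernels of maps of v-vector bundles need not be locally free.

\begin{lemma}\label{l:eigen}
Let $V$ be a family of rank $n$ over $S$, and let $q\colon Y\to X\times S$ be a morphism from a connected smooth rigid space. Let $\lambda\in H^0(Y,q^*\Omega^1_X)$ be a root of $q^*\chi_V$ of multiplicity $r\geq1$. Then there is a v-line bundle $L_\lambda$ on $Y$ with
\[\theta_{L_\lambda}=dq(r\lambda+\beta),\]
where $\beta\in H^0(Y,q^*\Omega^1_S)$ is a root of the characteristic polynomial of $\theta_{V,S}$ acting on $\bigwedge^rV$. Here $dq\colon q^*\Omega^1_{X\times S}\to\Omega^1_Y$ is the natural map.
\end{lemma}

\begin{proof}
Put $W=q^*V$. Let $\vartheta_X$ and $\vartheta_S$ be the pullbacks of $\theta_{V,X}$ and $\theta_{V,S}$, with values in $q^*\Omega^1_X$ and $q^*\Omega^1_S$. Consider
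\[\psi=(\vartheta_X-\lambda)^n\colon W\to W\otimes\mathrm{Sym}^nq^*\Omega^1_X.\]
Let $\phi$ be the comultiplication $\bigwedge^rW\to\bigwedge^{r-1}W\otimes W$ followed by $1\otimes\psi$.

By \ref{V1}, \'etale locally on $Y$ we have $W=\LS(E,\theta)$, and $\vartheta_X,\vartheta_S,\psi,\phi$ come from morphisms of Higgs bundles. On $E$, the kernel of $\psi$ is generically the generalised eigenspace $E_\lambda$, of rank $r$. The kernel of $\phi$ on $\bigwedge^rE$ is generically $\bigwedge^rE_\lambda$. It is reflexive of rank one, hence a line bundle, and it is stable under the Higgs field. After localising further, it corresponds to a v-line bundle $L$ with a morphism $\iota\colon L\to\bigwedge^rW$.

The pair $(L,\iota)$ has a universal property. Over any space \'etale over our neighbourhood, a morphism from a v-vector bundle to $\bigwedge^rW$ that is killed by $\phi$ factors uniquely through $\iota$. Indeed, this can be checked \'etale locally, where all the bundles involved are small, and there it follows from \ref{V1}. Hence the local pairs glue to a pair $(L_\lambda,\iota)$ on $Y$.

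On the line bundle $\ker\phi\subseteq\bigwedge^rE$, the field $\vartheta_X$ acts by $r\lambda$. The field $\vartheta_S$ commutes with $\vartheta_X$, so it acts by some eigenvalue $\beta$, and these local eigenvalues glue. The canonical Higgs field of $\bigwedge^rW$ is $dq(\vartheta_X+\vartheta_S)$. By naturality and the uniqueness in the universal property, $\theta_{L_\lambda}=dq(r\lambda+\beta)$.
\end{proof}

\section{Families over a disc}\label{s:disc}

In this section $X$ is any connected smooth proper rigid space, of dimension $d$. Every point of $X(C)$ has a polydisc as a neighbourhood, so we can fix an open immersion $\T^d\hookrightarrow X$. A symmetric differential on $X$ restricts to a polynomial in the variables $\xi_i=\dlog T_i$ with coefficients in $\O(\T^d)$. We let $\|\cdot\|$ be its Gauss norm. This is a norm because $X$ is connected.

\subsection{A differential inequality}
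Let $V$ be a family of rank $n$ over the circle $S=\{|s|=r\}$, where $r\in|C^\times|$. Expand $a_k=\sum_{j\in\Z}a_{k,j}s^j$ with $a_{k,j}\in H^0(X,\mathrm{Sym}^k\Omega^1_X)$, and put
\[\|a_k\|_r=\max_j\|a_{k,j}\|r^j,\qquad \rho_V(r)=\max_k\|a_k\|_r^{1/k}.\]

\begin{proposition}\label{p:diffineq}
For $1\leq k\leq n$ we have $\|s\,\partial a_k/\partial s\|_r\leq\rho_V(r)^{k-1}$.
\end{proposition}

\begin{proof}
Rescaling $s$ identifies $\T^d\times S$ with $\T^{d+1}$. Put $\partial_0=s\,\partial/\partial s$. Let $K$ be the local ring at the Gauss point, a valued field. The components of $\theta_{V,X}$ commute, so over $\overline K$ we have
\[\chi_V(\Lambda)=\textstyle\prod_\lambda(\Lambda-\lambda)^{r_\lambda},\]
where $\lambda=\sum_i\lambda_i\xi_i$ runs through distinct linear forms. The Gauss norm is multiplicative, so $\|\lambda\|\leq\rho_V(r)$ for every root and every extension of the absolute value to $\overline K$.

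Fix $\lambda$ and let $K_\lambda=K(\lambda_1,\dots,\lambda_d)$. Spread this extension out to a finite \'etale cover $Y$ of a neighbourhood of the Gauss point. By Lemma \ref{l:eigen} there is a v-line bundle on $Y$ with Higgs field
\[r_\lambda\textstyle\sum_i\lambda_i\dlog T_i+b\dlog s.\]
Here $b$ is a root of a monic polynomial with coefficients in $\O(X\times S)$. As $X$ is proper and connected, this ring is $\O(S)$. Hence $\partial_ib=0$ for $1\leq i\leq d$. Proposition \ref{p:key}, applied at the points of $Y$ above the Gauss point, now gives
\begin{equation}\label{eq:trace}
|\Tr_{K_\lambda/K}(g\,r_\lambda\partial_0\lambda_i)|\leq|g|\qquad(g\in K_\lambda),
\end{equation}
where $|g|$ is the spectral norm.

Differentiating the factorisation gives
\[\partial_0\chi_V=-\textstyle\sum_\lambda r_\lambda\,\partial_0\lambda\cdot\chi_V/(\Lambda-\lambda).\]
The coefficient of $\Lambda^{n-k}$ in $\chi_V/(\Lambda-\lambda)$ is, up to sign, an elementary symmetric function of degree $k-1$ in the remaining roots. It is a polynomial in the $\xi_i$ whose coefficients lie in $K_\lambda$ and have norm at most $\rho_V(r)^{k-1}$. Group the sum into Galois orbits and apply \eqref{eq:trace} to each.
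\end{proof}

\subsection{The Schwarz lemma}

\begin{theorem}\label{t:schwarz}
Let $V$ be a family of rank $n$ over $S$.
\begin{enumerate}
\item If $S=\D$, then $\rho(h_V(s))\leq\max\{\rho(h_V(0)),\,n/\ln(1/|s|)\}$ for all $0\neq s\in\D(C)$.
\item If $S=\D\setminus\{0\}$, then $h_V$ extends to $\D$.
\item If $S$ is the analytification of a connected variety, then $h_V$ is constant.
\end{enumerate}
\end{theorem}

\begin{proof}
For (1) and (2) we may assume $h_V\neq0$. The function $\rho_V(r)$ is defined for $0<r<1$. By Proposition \ref{p:diffineq} and continuity,
\begin{equation}\label{eq:coeff}
|j|\cdot\|a_{k,j}\|\,r^j\leq\rho_V(r)^{k-1}\qquad\text{for all }j,\,k,\,r.
\end{equation}
The function $\ln\rho_V$ is convex and piecewise affine in $u=\ln r$. Consider an interval on which $\rho_V(r)^k=\|a_{k,j}\|r^j$ with $j\neq0$. There \eqref{eq:coeff} says that $|j|\,\rho_V(r)\leq1$. The archimedean absolute value of $j$ is at least $|j|^{-1}$. So the slope $j/k$ has archimedean absolute value at least $\rho_V(r)/n$. In other words:
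\begin{equation}\label{eq:slope}
\text{wherever the derivative of $1/\rho_V$ in $u$ is non-zero, it has size at least $1/n$.}
\end{equation}

(1) Let $r=|s|$. Then $\rho(h_V(s))\leq\rho_V(r)$, and $\rho_V$ tends to $\rho(h_V(0))$ at $0$. Suppose that $\rho_V(r)>\rho(h_V(0))$. By convexity, $\ln\rho_V$ has positive slope on all of $[\ln r,0)$. Integrating \eqref{eq:slope} over this interval gives $1/\rho_V(r)\geq\ln(1/r)/n$.

(2) Suppose that $\ln\rho_V$ has negative slope at some $u_0$. Then it has negative slope on $(-\infty,u_0]$, and \eqref{eq:slope} makes $1/\rho_V$ negative for $u\ll0$. This is absurd. So $\rho_V(r)$ stays bounded as $r\to0$, which means that $a_{k,j}=0$ for $j<0$.

(3) Any two points of a connected variety are joined by a chain of images of smooth connected curves. On such a curve, $h_V$ extends to the smooth compactification by (2), so it is constant.
\end{proof}

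\begin{remark}\label{r:example}
Let $X$ be a curve of genus at least $2$. Choose homomorphisms $\gamma_1,\gamma_2\colon\pi_1(X)\to\Z_p$ whose images $\omega_1,\omega_2\in H^0(X,\Omega^1_X)$ under the Hodge--Tate map are linearly independent. The character $(1+s)^{\gamma_1}$ defines a family of rank one over $\D$ with $h_V(s)=\log(1+s)\,\omega_1$. The maximum of $|\log(1+s)|$ on $|s|=r$ is $\max_jp^jr^{p^j}$, which has the order of $1/\ln(1/r)$ as $r\to1$. So the order of growth in (1) is optimal.

Now let $c\in\O_C$ have residue class outside $\mathbb F_p$. The character $(1+s)^{\gamma_1}(1+cs)^{\gamma_2}$ has
\[h_V(s)=\log(1+s)\,\omega_1+\log(1+cs)\,\omega_2.\]
The value $|\log(1+s)|$ equals the above maximum unless $|s-(\zeta-1)|<|s|$ for some $\zeta\in\mu_{p^\infty}$. This cannot happen for both $s$ and $cs$, because two numbers $\zeta-1$ of the same absolute value have a ratio with residue class in $\mathbb F_p$. So $h_V(s)$ tends to infinity as $|s|\to1$, and $h_V$ is a finite map onto a closed analytic curve. Thus Theorem \ref{t:intro-general} fails if $B$ is only analytic.
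\end{remark}

\subsection{Applications}

\begin{corollary}\label{c:noniso}
Let $X$ be projective.
\begin{enumerate}
\item Suppose that some Higgs bundle of rank $n$ on $X$ is not nilpotent. Then $\Bun_n(C)$ is not covered by the images of countably many morphisms $S_i^\an\to\Bun_n$ with $S_i$ a variety. In particular, $\Bun_n$ is not isomorphic to $\Higgs_n$.
\item If all Higgs bundles of rank $n$ are nilpotent and $X$ has good reduction, then $\Bun_n\cong\Higgs_n$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) Let $(E,\theta)$ be non-nilpotent. The Higgs bundles $(E,t\theta)$ for $t\in C$ have uncountably many Hitchin invariants. By \ref{M1}, the map $\widetilde{\mathcal H}$ takes uncountably many values on $\Bun_n(C)$. After stratifying, we may assume that the $S_i$ are smooth and connected. Then $\widetilde{\mathcal H}$ is constant on each of them by Theorem \ref{t:schwarz}(3), which proves the first claim. The second follows because, by GAGA and the existence of Quot schemes, countably many algebraic families cover $\Higgs_n(C)$.

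(2) The same algebraic families show that all Higgs bundles of rank $n$ are nilpotent over every complete algebraically closed extension of $C$. By \ref{M1} over these fields, $\mathcal H$ and $\widetilde{\mathcal H}$ vanish at all geometric points, so they vanish identically. Now apply \ref{M2}.
\end{proof}

\section{Subspaces: the case of line bundles}\label{s:rankone}

We now prove the subspace theorem for v-line bundles on a varying variety. In \S\ref{s:general} this variety will be the spectral variety.

\subsection{The statement}

\begin{Setup}\label{setup:family}
Let $B$ be a smooth connected variety, let $f\colon\Sigma\to B$ be smooth and projective with connected fibres, and let $\alpha\in H^0(\Sigma,\Omega^1_\Sigma)$ be an algebraic $1$-form. Let $J=\Pic^0_{\Sigma/B}$. This is an abelian scheme, and the sheaf of invariant differentials of $J^\vee$ is $f_*\Omega^1_{\Sigma/B}$. By an \emph{\'etale base change} we mean replacing $B$ by a non-empty connected variety that is \'etale over $B$.
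\end{Setup}

Global $1$-forms on the fibres of $f$ are closed, so $d\alpha$ vanishes on the fibres. Contracting $d\alpha$ with local lifts of vector fields on $B$ therefore defines a linear map
\[\kappa_\alpha\colon T_B\to f_*\Omega^1_{\Sigma/B}.\]
It does not change when we add to $\alpha$ a form pulled back from $B$. Its composition with the inclusion into $H^1_{\mathrm{dR}}(\Sigma/B)$ is the Gauss--Manin derivative of the class of $\alpha$.

\begin{definition}\label{d:P}
Let $P_\alpha\subseteq J$ be the smallest abelian subscheme such that the forms in the image of $\kappa_\alpha$ vanish on $(J/P_\alpha)^\vee\subseteq J^\vee$.
\end{definition}

To see that $P_\alpha$ exists, take the largest abelian subvariety of the geometric generic fibre of $J^\vee$ on which these forms vanish. It is Galois invariant, so it extends to an abelian subscheme over the normal variety $B$. This also shows that $P_\alpha$ commutes with \'etale base change. The relative dimension of $P_\alpha$ is at least the generic rank of $\kappa_\alpha$.

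Suppose that $f$ has a section $e$. For a smooth rigid space $W$ over $B^\an$, write $\Sigma_W=\Sigma^\an\times_{B^\an}W$. Let $N$ be a v-line bundle on $\Sigma_W$ whose Higgs field vanishes in $\Omega^1_{\Sigma_W/W}$. Then $\theta_N$ is pulled back from $W$, so $N\otimes f^*e^*N^{-1}$ has Higgs field $0$. By \ref{V3} and GAGA, it defines a morphism
\[[N]\colon W\to\Pic_{\Sigma/B}^\an.\]

\begin{Setup}\label{setup:L}
In Setup \ref{setup:family}, assume that $f$ has a section $e$. Let $B^\circ\subseteq B^\an$ be dense and Zariski-open. Let $h\colon S\to B^\circ$ be smooth and proper, with $S$ non-empty and connected. Let $L$ be a v-line bundle on $\Sigma_S$ such that $\theta_L$ and $\alpha$ agree in $\Omega^1_{\Sigma_S/S}$.

Let $S\to B_1\to B^\circ$ be the Stein factorisation, so that $B_1$ is connected and finite \'etale over $B^\circ$. We obtain a morphism
\[\Delta=[\mathrm{pr}_2^*L\otimes\mathrm{pr}_1^*L^{-1}]\colon S\times_{B_1}S\to J^\an.\]
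It lands in $J^\an$ because its source is connected and it vanishes on the diagonal. For $s\in S(C)$ with $b=h(s)$, let $Z_s\subseteq J_b$ be the image of $\Delta(s,-)$.
\end{Setup}

The set $Z_s$ is an irreducible closed subvariety of $J_b$. Up to translation, it depends only on the image of $s$ in $B_1$.

\begin{theorem}\label{t:rankone}
In Setup \ref{setup:L}, the subvariety $Z_s$ is stable under $P_\alpha$ for every $s\in S(C)$.
\end{theorem}

The $Z_s$ are the fibres of the irreducible closed analytic subspace $(\mathrm{pr}_1,\Delta)(S\times_{B_1}S)$ of $S\times_{B^\an}J^\an$. It therefore suffices to prove the theorem for all $s$ in some non-empty open subset of $S$. In particular, we may make \'etale base changes, replacing $S$ by a connected component of its pullback. We assume from now on that $B$ is affine.

\subsection{The Gauss map}
Let $Z$ be a geometrically irreducible subvariety of dimension $m$ of a torsor under an abelian variety $A$, over a field of characteristic $0$. The Gauss map $Z^{\mathrm{reg}}\to\mathrm{Gr}(m,\mathrm{Lie}\,A)$ sends a point to its tangent space. Let $\widehat Z$ be the closure of its graph. We call
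\[N(Z)=\deg\big(c_1(\O_{\mathrm{Gr}}(1))^m\cap[\widehat Z]\big)\]
the \emph{Gauss degree} of $Z$. It has two properties that we need.
\begin{enumerate}[label=(G\arabic*)]
\item\label{G1} If the stabiliser of $Z$ in $A$ is finite, then $N(Z)>0$. Indeed, the Gauss map is then generically finite onto its image \cite[\S4]{GH}, \cite{Abr}.
\item\label{G2} The class of the torsor is killed by $N(Z)$. Indeed, the torsor carries a zero-cycle of degree $N(Z)$ over the ground field.
\end{enumerate}

A \emph{local section} is a connected affinoid $U$, \'etale over $B_1$, together with a lift $\sigma\colon U\to S$. The image of $\Delta(\sigma,-)\colon U\times_{B_1}S\to J^\an_U$ is closed analytic. By GAGA it comes from a reduced closed subscheme $Z_\sigma\subseteq J\times_B\Spec\O(U)$. Its fibre over $u\in U(C)$ has support $Z_{\sigma(u)}$. Hence its generic fibre is geometrically irreducible.

\begin{lemma}\label{l:generic}
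After an \'etale base change, there are an abelian subscheme $J_0\subseteq J$ and an integer $N$ with the following property. For every local section $(U,\sigma)$, the geometric generic fibre of $Z_\sigma$ has Gauss degree $N$, and the identity component of its stabiliser is $J_0$. The same holds for $Z_{\sigma(u)}$, for all $u$ outside a proper Zariski-closed subset of $U$.
\end{lemma}

\begin{proof}
After an \'etale base change, all endomorphisms of the geometric generic fibre of $J$ are defined over $B$. Every abelian subvariety of that fibre, over any algebraically closed extension, then comes from an abelian subscheme of $J$. The map $\Spec\O(U)\to B$ is dominant, so each local section determines a pair $(J_0,N)$. By spreading out, the same pair describes the fibres over a dense Zariski-open subset of $U$.

Suppose that two local sections $U$ and $U'$ have overlapping images in $B_1$. Then some $C$-point of $U\times_{B_1}U'$ lies over both of these dense open subsets. At such a point the two subvarieties are translates of each other. An abelian subscheme of $J$ is determined by one fibre, so the two pairs agree. The images of local sections form an open cover of the connected space $B_1$, which proves the lemma.
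\end{proof}

\subsection{The case of finite stabilisers}

\begin{proposition}\label{p:finite}
If $J_0=0$ in Lemma \ref{l:generic}, then $\kappa_\alpha=0$.
\end{proposition}

\begin{proof}
Replace $\alpha$ by $\alpha-f^*e^*\alpha$ and $L$ by $L\otimes f^*e^*L^{-1}$. Then $L$ is trivialised along $e$, and $\theta_L=\alpha$. We will show that $d\alpha=0$. By \ref{G1} we have $N>0$.

\emph{Step 1: every generic point $\xi\in B_1$ has a neighbourhood $W$ such that $N\alpha$ is the Higgs field of a v-line bundle on $\Sigma_W$.} Choose a local section $(U,\sigma)$ such that $U$ is a finite Galois cover, with group $H$, of a connected affinoid neighbourhood $U_0$ of $\xi$. Let $K$ and $K_0$ be the fraction fields of $\O(U)$ and $\O(U_0)$. Put $L_\sigma=\sigma^*L$. The elements
\[c_\tau=[\tau^*L_\sigma\otimes L_\sigma^{-1}]\in J(\O(U))\subseteq J(K),\qquad\tau\in H,\]
form a $1$-cocycle. It defines a torsor under $J_{K_0}$, with descent datum $x\mapsto\tau^*x+c_\tau$. We have
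\[\tau^*Z_\sigma=Z_{\sigma\circ\tau}=Z_\sigma-c_\tau,\]
so the generic fibre of $Z_\sigma$ descends to a subvariety of this torsor. By \ref{G2}, the torsor is killed by $N$. Inflation is injective on $H^1$, so $Nc_\tau=\tau^*x-x$ for some $x\in J(K)$.

The point $x$ is defined over $\O(U)[1/g]$ for some non-zero $g\in\O(U_0)$. Since $\xi$ is generic, $W=\{g\neq0\}\subseteq U_0$ contains $\xi$. Let $U'\subseteq U$ be the preimage of $W$. Let $\mathcal M$ be the analytic line bundle on $\Sigma_{U'}$, trivialised along $e$, that corresponds to $x$. Then $L_\sigma^N\otimes\mathcal M^{-1}$ is isomorphic to each of its $H$-conjugates. There is a unique such isomorphism respecting the trivialisations, because $\O(\Sigma_{U'})=\O(U')$. These isomorphisms form a descent datum. The resulting v-line bundle on $\Sigma_W$ has Higgs field $N\alpha$.

\emph{Step 2: the form $d\alpha$ has logarithmic poles.} Choose a smooth projective compactification $\overline\Sigma$ of $\Sigma$ whose boundary $D$ has normal crossings. Take a general point of a component of $D$. Near it, choose analytic coordinates $z_1,\dots,z_m$ that identify a neighbourhood with the closed unit polydisc and $D$ with $\{z_1=0\}$. Write
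\[d\alpha=\textstyle\sum_{i<j}w_{ij}\dlog z_i\wedge\dlog z_j.\]
The $w_{ij}$ are meromorphic, and holomorphic away from $z_1=0$. We must show that they have no pole along $z_1=0$.

For $r\in|C^\times|$ with $r\leq1$, let $\eta_r\in\Sigma^\an$ be the Gauss point of the torus
\[\{|z_1|=r,\ |z_2|=\dots=|z_m|=1\}.\]
It is generic, so it lies over $B^\circ$. Let $d_1$ be the degree of $B_1\to B^\circ$. Choose $y\in\Sigma_{B_1}$ above $\eta_r$, so that $[H(y):H(\eta_r)]\leq d_1$. The image of $y$ in $B_1$ is generic. By Step 1, the form $N\alpha$ is the Higgs field of a v-line bundle near $y$. Proposition \ref{p:key} with $g=1$ gives
\[\big|[H(y):H(\eta_r)]\cdot N\cdot w_{ij}(\eta_r)\big|\leq1.\]
Hence $|w_{ij}(\eta_r)|\leq|N\cdot d_1!|^{-1}$. This bound does not depend on $r$, so $w_{ij}$ has no pole.

\emph{Step 3.} By Step 2, we have $d\alpha\in H^0(\overline\Sigma,\Omega^2(\log D))$. This space injects into $H^2_{\mathrm{dR}}(\Sigma)$ \cite[3.2.13, 3.2.14]{Del}. Since $d\alpha$ is exact, it is zero.
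\end{proof}

\subsection{Reduction to finite stabilisers}

\begin{lemma}\label{l:cut}
In Setup \ref{setup:family}, let $J_0\subseteq J$ be an abelian subscheme. After an \'etale base change, there are a smooth projective $\Sigma'\to B$ with connected fibres and a section, and $B$-morphisms $g_1,\dots,g_k\colon\Sigma'\to\Sigma$, such that:
\begin{enumerate}
\item the kernel of $g^*=\sum g_i^*\colon J\to J'=\Pic^0_{\Sigma'/B}$ has identity component $J_0$;
\item for $\alpha'=\sum g_i^*\alpha$, we have $\kappa_{\alpha'}=0$ if and only if $P_\alpha\subseteq J_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $f$ has a section, which defines an Albanese map $\Sigma\to J^\vee$. For large $k$, the sum map from the $k$-fold fibre product of $\Sigma$ to $J^\vee$ is surjective on the geometric generic fibre. In that fibre of the product, choose an irreducible subvariety with image $A_0=(J/J_0)^\vee$, and resolve its singularities. Spreading out gives $\Sigma'$ and the $g_i$, together with a surjection $g\colon\Sigma'\to A_0$.

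The map $g^*$ is the composition $J\to J/J_0=A_0^\vee\to J'$. The second arrow has finite kernel because $g$ is surjective. This gives (1). Further, $\kappa_{\alpha'}=\sum g_i^*\kappa_\alpha$ is obtained by restricting the forms in the image of $\kappa_\alpha$ to $A_0$ and pulling them back along $g$. This pullback is injective, which gives (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:rankone}]
Let $J_0$ be as in Lemma \ref{l:generic}. It stabilises $Z_s$ for all $s$ in a non-empty open subset of $S$, so it suffices to show that $P_\alpha\subseteq J_0$. Apply Lemma \ref{l:cut} and put $L'=\bigotimes g_i^*L$. Then $(\Sigma',\alpha',L')$ is again as in Setup \ref{setup:L}, with subvarieties $Z_s'=g^*(Z_s)$.

For general $s$, the variety $Z_s/J_0$ has finite stabiliser in $J/J_0$. The map $J/J_0\to J'$ has finite kernel, so $Z'_s$ has finite stabiliser too. Proposition \ref{p:finite} gives $\kappa_{\alpha'}=0$. By Lemma \ref{l:cut}(2), this means that $P_\alpha\subseteq J_0$.
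\end{proof}

\section{Subspaces: the general case}\label{s:general}

\subsection{Varieties of arbitrary dimension}
Let $X$ be a connected smooth projective variety. Let $B\subseteq\A_n$ be an irreducible locally closed subvariety all of whose $C$-points are Hitchin invariants of v-vector bundles. Let $\chi(\Lambda)$ be the tautological polynomial on $X\times B$. At every $C$-point it is a product of linear factors $\Lambda-\lambda$, with $\lambda$ a cotangent vector of $X$. This is a closed condition, so it also holds at the geometric generic point.

The roots of $\chi$ form the spectral variety. Resolve the singularities of its reduced irreducible components over the geometric generic point of $B$, and spread out. Over a smooth connected variety $B'$ \'etale over $B$, we obtain:
\begin{itemize}
\item smooth projective morphisms $\Sigma_i\to B'$ with connected fibres and sections;
\item morphisms $q_i\colon\Sigma_i\to X$ such that $\Sigma_i\to X\times B'$ is dominant and generically finite;
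\item roots $\lambda_i\in H^0(\Sigma_i,q_i^*\Omega^1_X)$ of $\chi$, of multiplicities $r_i$, such that every root is conjugate to one of them.
\end{itemize}
Let $\Sigma$ be the fibre product of the $\Sigma_i$ over $B'$, and let $\alpha$ be the sum of the pullbacks to $\Sigma$ of the $1$-forms $r_i\,dq_i(\lambda_i)$. This is an instance of Setup \ref{setup:family}.

\begin{lemma}\label{l:injective}
The map $\kappa_\alpha$ is generically injective. Hence $P_\alpha$ has relative dimension at least $\dim B$.
\end{lemma}

\begin{proof}
Let $\partial$ be a derivation of $C(B')$ over $C$. Extend it to an algebraic closure of $C(X\times B')$ so that it kills $C(X)$. In \'etale coordinates $x_j$ on $X$, write $\lambda_i=\sum_j\lambda_{ij}\,dx_j$. The $i$-th component of $\kappa_\alpha(\partial)$ is $r_i\sum_j(\partial\lambda_{ij})\,dx_j$. If all components vanish, then $\partial$ kills every root of $\chi$, hence the coefficients of $\chi$. These are the coordinate functions of $\A_n$, so $\partial=0$.
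\end{proof}

\begin{theorem}\label{t:general}
Let $V$ be a family over a connected smooth rigid space $S$ such that $h_V$ is a proper surjection onto $B^\an$. Then for all $b$ in a dense Zariski-open subset of $B^\an$, each connected component of $S_b$ has a morphism to $\prod_i\Pic^0(\Sigma_{i,b})$ whose image is stable under an abelian subvariety of dimension at least $\dim B$. In particular, $\dim S\geq2\dim B$.
\end{theorem}

\begin{proof}
By generic smoothness, $S\times_{B^\an}B'^{\an}$ is smooth over a dense Zariski-open subset $B^\circ\subseteq B'^{\an}$. Let $S'$ be a connected component of its restriction to $B^\circ$. Apply Lemma \ref{l:eigen} to $(\Sigma_i)_{S'}\to X\times S'$ and the root $\lambda_i$. This gives a v-line bundle $L_{\lambda_i}$ whose Higgs field agrees with $r_i\,dq_i(\lambda_i)$ relative to $S'$. The tensor product of the pullbacks of the $L_{\lambda_i}$ to $\Sigma_{S'}$ is then as in Setup \ref{setup:L}. The assertion follows from Theorem \ref{t:rankone} and Lemma \ref{l:injective}.
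\end{proof}

\subsection{Curves}\label{s:curves}
Let $X$ be a curve of genus at least $2$, and let $M$ be a connected component of the rigid space in \ref{M3}. Let $B\subseteq\A^\circ$ be a smooth connected locally closed subvariety. Let $\Sigma\to B$ be the family of spectral curves, with relative Jacobian $J$. Let $\alpha$ be the pullback to $\Sigma$ of the tautological $1$-form on the cotangent bundle of $X$. Then $P=P_\alpha$ is the abelian scheme of the introduction. By Lemma \ref{l:injective}, its relative dimension is at least $\dim B$.

\begin{theorem}\label{t:curves}
\begin{enumerate}
\item Every irreducible closed analytic subspace $Z\subseteq M_B$ that surjects onto $B^\an$ is stable under $P$.
\item After an \'etale base change, there are a surjection of abelian schemes $J\to J''$ whose kernel has identity component $P$, and a $J$-equivariant morphism $M_B\to J''^{\an}$.
\end{enumerate}
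\end{theorem}

\begin{proof}
In (1) we give $Z$ its reduced structure. As $Z$ is irreducible, it suffices to prove stability over a non-empty open subset of $B^\an$. So we may make \'etale base changes in both parts.

We first construct a universal family. Choose $x\in X(C)$ over which the generic spectral curve is unramified. After an \'etale base change, all curves $\Sigma_b$ are unramified over $x$, and $\Sigma\to B$ has a section $e$ lying over $x$. For any family $V$ over $B^\an$, the eigenspace of $\theta_{V,X}$ on $V|_x$ belonging to $e$ is a direct summand of rank one. Scalars act on it with weight one. Trivialising it therefore splits the gerbe in \ref{M3}, and we obtain a universal family over $M_B$.

Let $L$ be its eigenline bundle on $\Sigma_{M_B}$, given by Lemma \ref{l:eigen}. Twisting a family by a line bundle $\mathcal N$ on the spectral curve tensors its eigenline bundle with $\mathcal N$. Indeed, $\mathcal N$ is trivial locally on $X$ and the base, and its transition functions act on the eigenline by multiplication. Hence the morphism $\Delta$ attached to $L$ in Setup \ref{setup:L} is the difference map of the torsor $M_B$.

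(1) Let $S\to Z$ be a resolution of singularities, restricted to a dense Zariski-open subset $B^\circ\subseteq B^\an$ over which it is smooth. Pull $L$ back to each connected component of $S$. For $b\in B^\circ(C)$, the fibre $Z_b$ is a union of translates of subvarieties $Z_s$ with $s\in S_b(C)$. These are stable under $P_b$ by Theorem \ref{t:rankone}.

(2) Apply Lemma \ref{l:cut} with $J_0=P$, and put $L'=\bigotimes g_i^*L$. Since $\kappa_{\alpha'}=0$, the class of $\alpha'$ is a horizontal section of $\mathrm{Fil}^1H^1_{\mathrm{dR}}(\Sigma'/B)$. By the theorem of the fixed part \cite[4.1.2, 4.4.3]{Del} and the Lefschetz principle, it comes from a constant isogeny factor of the relative Albanese variety. So there are an abelian variety $A$ over $C$, a morphism $v\colon\Sigma'\to A$ and a form $\omega\in H^0(A,\Omega^1_A)$ with $v^*\omega=\alpha'$ in $\Omega^1_{\Sigma'/B}$.

By \ref{V3}, there is a v-line bundle $L_0$ on $A$ with Higgs field $\omega$. We obtain a morphism
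\[[L'\otimes v^*L_0^{-1}]\colon M_B\to\Pic^\an_{\Sigma'/B},\]
which is equivariant for $g^*\colon J\to J'$. The N\'eron--Severi group of a very general fibre of $\Sigma'$ equals that of the geometric generic fibre. So after a further \'etale base change and a twist by an algebraic line bundle, this morphism sends one fibre of $M_B$ into $J'^\an$. By connectedness it sends all of $M_B$ into $J'^\an$. Let $J''=g^*(J)$. By Poincar\'e reducibility there is a homomorphism $J'\to J''$ that restricts to an isogeny on $J''$. Composing with it gives the required morphism.
\end{proof}

\subsection{Applications}\label{s:appl}

\begin{corollary}\label{c:simple}
\begin{enumerate}
\item The torsor $M_B$ has infinite order whenever $\dim B>0$.
\item Every closed analytic subspace $Z\subsetneq M$ has nowhere dense image in $\A^{\circ,\an}$.
\item Every meromorphic function on $M$ is pulled back from $\A^{\circ,\an}$.
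\item Every line bundle on $M$ is algebraically trivial on all fibres of $M\to\A^{\circ,\an}$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) A torsor of finite order contains a closed subspace that is finite and surjective over $B^\an$. By Theorem \ref{t:curves}(1) this forces $P=0$, hence $\dim B=0$.

(2) Take $B=\A^\circ$. If $X$ has genus $g_X$, then $\dim\A^\circ$ and the genus of the spectral curves both equal $n^2(g_X-1)+1$. So $P=J$. The image of $Z$ is closed analytic. If it is all of $\A^{\circ,\an}$, then some irreducible component of $Z$ surjects onto $\A^{\circ,\an}$. This component is stable under $J$, so it equals $M$.

(3) By (2), the polar locus of a meromorphic function $\varphi$ has nowhere dense image. So over a connected affinoid $W\subseteq\A^{\circ,\an}$, there is a non-zero $g\in\O(W)$ such that $g\varphi$ is holomorphic on $M_W$. Since $\O(M_W)=\O(W)$, the claim follows.

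(4) Let $\mathcal L$ be a line bundle on $M$. A point $x\in M_b$ identifies $M_b$ with $J_b$, and so gives a line bundle $\mathcal L_x$ on $J_b$. The formula
\[\mu(x)=\mathcal L_x\otimes[-1]^*\mathcal L_x^{-1}\]
defines a morphism $\mu\colon M\to J^{\vee,\an}$. For $j\in J_b$ it satisfies $\mu(j+x)=\mu(x)+2\phi_{\mathcal L}(j)$, where $\phi_{\mathcal L}\colon J_b\to J_b^\vee$ is the homomorphism attached to $\mathcal L_x$. The variety $J^\vee$ is quasi-projective. By (3), the map $\mu$ is therefore constant on general fibres, and hence on all fibres. Thus $\phi_{\mathcal L}=0$ on every fibre, which is the assertion.
\end{proof}

\end{document}
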